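\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{claim}[definition]{Claim}
\newtheorem{problem}[definition]{Problem}
\newtheorem{observation}[definition]{Observation}
\newcommand{\mis}{\mathrm{mis}}
\newcommand{\eu}{\mathrm{e}}

\begin{document}
\title{Two counting theorems for saturated graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $K_{\ell+1}$-saturated if it is $K_{\ell+1}$-free and loses this property whenever an edge is added. Let $M(n,\ell)$ be the number of such graphs on $n$ labelled vertices. Answering a question of Erd\H{o}s, Balogh and Pet\v{r}\'{\i}\v{c}kov\'{a} proved that $M(n,2)=2^{n^2/8+o(n^2)}$. Balogh, Liu, Pet\v{r}\'{\i}\v{c}kov\'{a} and Sharifzadeh suggested that $\log_2M(n,\ell)$ is asymptotically half of the Tur\'{a}n number for every $\ell$. We disprove this for every $\ell\ge3$, and we show that for large $n$
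\[
M(n,\ell)=2^{(1-1/\ell-\eta)\binom n2}\qquad\text{with}\qquad \Omega(\ell^{-2})\le\eta\le O(\ell^{-2}\log \ell).
\]
Thus the constant $1/2$ has to be replaced by a quantity that tends to $1$ as $\ell$ grows. The same estimates hold for $\mathcal{K}_{\ell+1}^r$-saturated $r$-uniform hypergraphs.

Our second result concerns the hypergraph version of the Moon--Moser theorem. We prove that for large $n$ the largest number of maximal independent sets in a $k$-uniform hypergraph on $n$ vertices is $2^{(1-\Theta(1/k))n}$. In particular, disjoint unions of complete hypergraphs are not extremal when $k$ is large.
\end{abstract}

\section{Introduction}\label{SEC:Introduction}

Let $r\ge2$. By an $r$-graph we mean an $r$-uniform hypergraph, which we identify with its edge set. For a family $\mathcal{F}$ of $r$-graphs, an $r$-graph is \emph{$\mathcal{F}$-free} if none of its subgraphs is a copy of a member of $\mathcal{F}$. It is \emph{$\mathcal{F}$-saturated} if it is maximal with this property on its vertex set. We write $t(n,\ell)=(1-1/\ell+o(1))\binom n2$ for the number of edges of the $\ell$-partite Tur\'{a}n graph on $n$ vertices. Throughout, $\log$ denotes the logarithm to base $2$.

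All subgraphs of the Tur\'{a}n graph are $K_{\ell+1}$-free, and Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} proved that the total number of $K_{\ell+1}$-free graphs on $[n]$ is $2^{(1+o(1))t(n,\ell)}$. Kolaitis, Pr\"{o}mel and Rothschild~\cite{KPR} showed that almost all of them are $\ell$-partite. Very few $\ell$-partite graphs are saturated, so these results leave open the size of
\[
M(n,\ell)=\bigl|\{G\colon V(G)=[n]\text{ and $G$ is $K_{\ell+1}$-saturated}\}\bigr|.
\]
The problem of estimating $M(n,2)$ goes back to Erd\H{o}s, and it was solved in 2014.

\begin{theorem}[Balogh and Pet\v{r}\'{\i}\v{c}kov\'{a}~\cite{BP}]\label{THM:BP}
We have $M(n,2)=2^{(1/2+o(1))t(n,2)}$.
\end{theorem}

Balogh, Liu, Pet\v{r}\'{\i}\v{c}kov\'{a} and Sharifzadeh~\cite{BLPS} went on to describe a typical $K_3$-saturated graph. Both papers raise the problem for larger cliques, for which they record the bounds
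\begin{equation}\label{EQ:old}
\Bigl(\frac12-o(1)\Bigr)t(n,\ell)\le\log M(n,\ell)\le(1-\varepsilon_\ell)\,t(n,\ell)
\end{equation}
with some $\varepsilon_\ell>0$. The lower bound comes from a construction found in discussion with Alon and \L{}uczak, and it is suggested in~\cite{BLPS} that this bound is the truth.

\begin{conjecture}[Balogh, Liu, Pet\v{r}\'{\i}\v{c}kov\'{a} and Sharifzadeh~\cite{BLPS}]\label{CONJ}
For every $\ell\ge3$ we have $M(n,\ell)=2^{(1/2+o(1))t(n,\ell)}$.
\end{conjecture}

Our first result disproves every case of Conjecture~\ref{CONJ}. It also closes the gap in~\eqref{EQ:old} asymptotically as $\ell$ grows.

\begin{theorem}\label{THM:main}
Let $\ell\ge3$ and let $n$ be sufficiently large. Then the following statements hold.
\begin{itemize}
\item[(a)] $\log M(n,\ell)\ge0.518\,t(n,\ell)$.
\item[(b)] $\displaystyle 1-\frac1\ell-\frac{2\log\ell+3}{(\ell-2)^2}\le\frac{\log M(n,\ell)}{\binom n2}\le1-\frac1\ell-\frac1{2\ell^2}$.
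\end{itemize}
\end{theorem}

Part (b) gives the first two terms of the exponent as a function of $\ell$, and it gives the third up to a factor $O(\log\ell)$. We do not determine the exact exponent for any fixed $\ell\ge3$.

The proofs of the lower bounds resemble an argument in the stability theory of saturated graphs, developed by Popielarz, Sahasrabudhe and Snyder~\cite{PSS} and carried over to hypergraphs by Hou, Li, Yang, Zeng and Zhang~\cite{HLYZZ}. In those papers one removes a small set $T$ so that the remaining graph is $\ell$-partite. Each missing pair between two parts is then charged to a clique in $T$ whose common neighbourhood prevents the pair from being added. The effect of $T$ is therefore governed by the number of cliques in $T$, which can be much larger than $|T|$. A similar mechanism appears in our construction. A set of $O(n^{2/3})$ vertices can span $\Theta(n^2)$ triangles, and we arrange that each of these triangles forbids one prescribed clique in the rest of the graph. The prescribed cliques form a hypergraph, which we choose at random.

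The shadow correspondence of~\cite{HLYZZ} also transfers the count to hypergraphs. Following Mubayi~\cite{Mubayi}, let $\mathcal{K}_{\ell+1}^r$ consist of the $r$-graphs that have at most $\binom{\ell+1}2$ edges and whose edges cover all pairs of some set of $\ell+1$ vertices.

\begin{corollary}\label{COR:hyper}
For $\ell\ge r\ge3$, the bounds of Theorem~\ref{THM:main} also hold for the number of $\mathcal{K}_{\ell+1}^r$-saturated $r$-graphs on $[n]$.
\end{corollary}

Saturated graphs are maximal independent sets in an auxiliary hypergraph, where a vertex set is \emph{independent} if it contains no edge. Let $\mis(n,k)$ be the largest number of maximal independent sets in a $k$-graph on $n$ vertices. The case $k=2$ is classical.

\begin{theorem}[Moon and Moser~\cite{MM}]
We have $\mis(n,2)\le3^{n/3}$, and disjoint triangles attain this bound when $3\mid n$.
\end{theorem}

For $k\ge3$ the problem was studied by Tomescu~\cite{Tomescu}, by Lonc and Truszczy\'{n}ski~\cite{LT}, and by Cochefert, Couturier, Gaspers and Kratsch~\cite{CCGK}. The best earlier construction known to us is a disjoint union of complete $k$-graphs on $2k-1$ vertices, which has $2^{(1-\Theta(\log k/k))n}$ maximal independent sets. In the other direction, Fomin, Gaspers, Lokshtanov and Saurabh~\cite{FGLS} proved an upper bound with growth rate $2-1/k$. Our second result shows that the saving in their bound has the right order.

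\begin{theorem}\label{THM:mis}
Let $k\ge2$ and let $n$ be sufficiently large. Then
\[
2^{(1-54/k)n}\le\mis(n,k)\le\Bigl(2-\frac1k\Bigr)^n.
\]
\end{theorem}

Section~\ref{SEC:Prelim} collects our tools and reduces Corollary~\ref{COR:hyper} to Theorem~\ref{THM:main}. Theorem~\ref{THM:main} is proved in Section~\ref{SEC:3}, and Theorem~\ref{THM:mis} in Section~\ref{SEC:4}. We close with a consequence for growing $\ell$ and two open problems.

\section{Preliminaries}\label{SEC:Prelim}

Fix $\ell\ge2$. A non-edge $uv$ of a $K_{\ell+1}$-free graph $G$ is \emph{saturating} if $G+uv$ contains $K_{\ell+1}$. Our constructions will control only some of the pairs, and the following observation shows that this is enough.

\begin{observation}\label{OBS:extend}
Let $\mathcal{G}$ be a family of $K_{\ell+1}$-free graphs on a common set of at most $n$ vertices, and let $P$ be a set of pairs of these vertices. Suppose that the sets $E(G)\cap P$ with $G\in\mathcal{G}$ are distinct, and that for each $G\in\mathcal{G}$ all pairs in $P\setminus E(G)$ are saturating in $G$. Then $M(n,\ell)\ge|\mathcal{G}|$.
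\end{observation}

\begin{proof}
After adding isolated vertices we may assume that the vertex set is $[n]$. Extend each $G\in\mathcal{G}$ to a $K_{\ell+1}$-saturated graph $G^+$. No saturating pair of $G$ is an edge of $G^+$, so $E(G^+)\cap P=E(G)\cap P$. Hence the graphs $G^+$ are distinct.
\end{proof}

For an $r$-graph $\mathcal{H}$, let $\partial_{r-2}\mathcal{H}$ be the graph formed by the pairs that lie in an edge of $\mathcal{H}$. By definition, $\mathcal{H}$ is $\mathcal{K}_{\ell+1}^r$-free exactly when this graph is $K_{\ell+1}$-free. For a graph $G$, let $\mathcal{H}_r(G)$ be the $r$-graph whose edges are the $r$-cliques of $G$. The next lemma is a bijective form of the correspondence in~\cite[Section~2]{HLYZZ}. Together with Theorem~\ref{THM:main} it gives Corollary~\ref{COR:hyper}.

\begin{lemma}\label{LEM:bijection}
Let $\ell\ge r\ge2$. The map $G\mapsto\mathcal{H}_r(G)$ is a bijection from the $K_{\ell+1}$-saturated graphs on $[n]$ to the $\mathcal{K}_{\ell+1}^r$-saturated $r$-graphs on $[n]$.
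\end{lemma}

\begin{proof}
Let $G$ be $K_{\ell+1}$-saturated and put $G'=\partial_{r-2}\mathcal{H}_r(G)$. Since $G'\subseteq G$, the $r$-graph $\mathcal{H}_r(G)$ is $\mathcal{K}_{\ell+1}^r$-free. Let $uv$ be a non-edge of $G$ and take a copy of $K_{\ell+1}$ in $G+uv$. Every other edge of this copy avoids $u$ or $v$. It therefore lies in an $\ell$-clique of $G$, and so it belongs to $G'$. Thus $uv$ is saturating in $G'$. No edge of $G$ is saturating in $G'$, so the non-edges of $G$ are precisely the saturating pairs of $G'$.

This shows that $G$ is determined by $\mathcal{H}_r(G)$. It also shows that $\mathcal{H}_r(G)$ is saturated, because every $r$-set outside $\mathcal{H}_r(G)$ contains a non-edge of $G$.

Finally, let $\mathcal{H}$ be $\mathcal{K}_{\ell+1}^r$-saturated, and extend $\partial_{r-2}\mathcal{H}$ to a $K_{\ell+1}$-saturated graph $G$. Then $\mathcal{H}\subseteq\mathcal{H}_r(G)$, and equality holds by the maximality of $\mathcal{H}$.
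\end{proof}

The following bound appears in~\cite{FGLS} with an extra polynomial factor. We include a short version of the argument given there.

\begin{lemma}[Fomin, Gaspers, Lokshtanov and Saurabh~\cite{FGLS}]\label{LEM:FGLS}
For all $n$ and all $k\ge2$ we have $\mis(n,k)\le(2-1/k)^n$.
\end{lemma}

\begin{proof}
Fix a $k$-graph on $n$ vertices and an ordering of its edges, and let $y=(2-1/k)^{-1}$. Form a set $Y$ by including each vertex independently with probability $y$. As long as the current set contains an edge, delete a uniformly random vertex of the first such edge.

Let $I$ be a maximal independent set. Every proper superset of $I$ contains an edge, and every edge has a vertex outside $I$. Hence, given $Y\supseteq I$, the process ends at $I$ with probability at least $k^{-|Y\setminus I|}$. The overall probability of ending at $I$ is therefore at least
\[
y^{|I|}\Bigl(1-y+\frac yk\Bigr)^{n-|I|}=y^n.
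\]
These events are disjoint for different $I$, so there are at most $y^{-n}$ maximal independent sets.
\end{proof}

Our last tool is a standard consequence of the hypergraph container theorem.

\begin{theorem}[Balogh, Morris and Samotij~\cite{BMS}; Saxton and Thomason~\cite{ST}]\label{THM:containers}
Let $\ell\ge2$ and $\varepsilon>0$, and let $n$ be sufficiently large. There is a family of at most $2^{\varepsilon n^2}$ graphs on $[n]$, each with at most $(1-1/\ell+\varepsilon)\binom n2$ edges, such that every $K_{\ell+1}$-free graph on $[n]$ is a subgraph of one of them.
\end{theorem}

\section{The number of saturated graphs}\label{SEC:3}

\subsection{Proof of Theorem~\ref{THM:main}(a)}

For this part an exceptional set of bounded size suffices. Let $m$ be the largest multiple of $6$ with $\ell m+5\ell^3\le n$, and let $V_1,\dots,V_\ell$ be disjoint sets of size $m$. Put
\[
s_i=\min\{3,\ell+1-i\}\qquad\text{for }i\in[\ell].
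\]
Split $V_i$ into \emph{cells} of size $s_i$ and number the vertices of each cell by $1,\dots,s_i$. Let $V_i^a$ be the set of vertices of $V_i$ with number $a$. Let $\mathcal{G}$ be the family of all graphs that can be obtained as follows.
\begin{itemize}
\item Make every cell a clique.
\item For all $i<j$, every $v\in V_j$ and every cell of $V_i$, join $v$ to exactly one vertex of that cell.
\item For all $i<j$, every pair $\{a,a'\}\subseteq[s_i]$ and every $c\in[s_j]$, add a clique $Z(i,j,\{a,a'\},c)$ on $\ell-2$ new vertices, and join it completely to $V_i^a\cup V_i^{a'}\cup V_j^c$.
\end{itemize}
There are no other edges, and only the second step involves a choice. The third step uses at most $9\binom\ell2(\ell-2)\le5\ell^3$ vertices. Let $P$ be the set of pairs whose ends lie in two different sets $V_i$.

\begin{claim}\label{CLAIM:small}
Every $G\in\mathcal{G}$ is $K_{\ell+1}$-free, and all pairs in $P\setminus E(G)$ are saturating in $G$.
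\end{claim}

\begin{proof}
Adjacent vertices of $V_i$ lie in the same cell, so they have no common neighbour in any $V_j$ with $j>i$. Since each set $V_i^a$ is independent, it follows that $V_i^a\cup V_i^{a'}\cup V_j^c$ spans no triangle. Hence a clique that meets one of the added cliques has at most $(\ell-2)+2=\ell$ vertices.

Now consider a clique inside $V_1\cup\dots\cup V_\ell$, and let $j$ be the largest index such that it meets $V_j$. It has at most one vertex in each $V_i$ with $i<j$, so its size is at most $j-1+s_j\le\ell$.

Finally, let $uv$ be a non-edge with $u\in V_i^a$, $v\in V_j^c$ and $i<j$. Let $u'\in V_i^{a'}$ be the neighbour of $v$ in the cell of $u$. Then $a'\ne a$, and $Z(i,j,\{a,a'\},c)\cup\{u,u',v\}$ is an $(\ell+1)$-clique of $G+uv$.
\end{proof}

For $i<j$ there are $s_i^{m^2/s_i}$ ways to choose the edges between $V_i$ and $V_j$. This is $2^{m^2/2}$ when $(i,j)=(\ell-1,\ell)$ and $3^{m^2/3}$ otherwise. Since $\binom\ell2\ge3$ and $(\log3)/3>1/2$, Observation~\ref{OBS:extend} and Claim~\ref{CLAIM:small} give
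\[
\log M(n,\ell)\ge\Bigl(\frac23\cdot\frac{\log3}3+\frac13\cdot\frac12\Bigr)\binom\ell2m^2>0.5188\binom\ell2m^2.
\]
As $\binom\ell2m^2=(1-o(1))t(n,\ell)$, this proves Theorem~\ref{THM:main}(a).

\subsection{Proof of the lower bound in Theorem~\ref{THM:main}(b)}

Let $K_q[b]$ be the complete $q$-partite graph with classes $\{i\}\times[b]$ for $i\in[q]$. A \emph{transversal} is a set consisting of one vertex from each class. We consider a version of saturation in which only selected cliques are forbidden.

\begin{definition}[$\mathcal{Q}$-saturated graph]
Let $\mathcal{Q}$ be a $q$-graph whose edges are transversals of $K_q[b]$. A spanning subgraph $G$ of $K_q[b]$ is $\mathcal{Q}$-saturated if no member of $\mathcal{Q}$ is a clique of $G$, but for every $uv\in E(K_q[b])\setminus E(G)$ some member of $\mathcal{Q}$ is a clique of $G+uv$. We denote the number of $\mathcal{Q}$-saturated graphs by $M(\mathcal{Q})$.
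\end{definition}

The main step is to show that the triangles of a small exceptional set can impose any such $\mathcal{Q}$, simultaneously on many edge-disjoint copies of $K_q[b]$.

\begin{lemma}\label{LEM:transfer}
Let $q=\ell-2\ge2$, let $\mathcal{Q}$ be a set of transversals of $K_q[b]$, and let $p\ge q$ be a prime. If $n\ge qbp^3+(|\mathcal{Q}|+2)p^2$, then
\[
M(n,\ell)\ge M(\mathcal{Q})^{p^6}.
\]
\end{lemma}

\begin{proof}
For $i\in[q]$ let $V_i=\{i\}\times[b]\times\mathbb{F}_p^3$, and let $P$ be the set of pairs whose ends lie in two different sets $V_i$. For $\alpha,\beta\in\mathbb{F}_p^3$ define the \emph{block}
\[
B_{\alpha,\beta}=\{(i,j,\alpha+i\beta)\colon i\in[q],\ j\in[b]\}.
\]
Dropping the last coordinate identifies each block with the vertex set of $K_q[b]$. Distinct $i,i'\in[q]$ are distinct modulo $p$, so for any $x,x'\in\mathbb{F}_p^3$ the equations $\alpha+i\beta=x$ and $\alpha+i'\beta=x'$ have a unique solution. Hence every pair of $P$ lies in exactly one of the $p^6$ blocks.

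The exceptional set is $T=T_1\cup T_2\cup T_3$, where $T_1$ and $T_2$ are disjoint copies of $\mathbb{F}_p^2$ and $T_3=\mathbb{F}_p^2\times\mathcal{Q}$. We fix the following edges.
\begin{itemize}
\item The sets $T_1,T_2,T_3$ are completely joined to one another.
\item For $h\in\{1,2\}$, the vertex $(y,z)\in T_h$ is joined to $(i,j,x)\in V_i$ if $x_h=y+iz$.
\item The vertex $(y,z,Q)\in T_3$ is joined to $(i,j,x)\in V_i$ if $x_3=y+iz$ and $(i,j)\in Q$.
\end{itemize}
The triangles in $T$ are the triples $(\alpha_1,\beta_1)\in T_1$, $(\alpha_2,\beta_2)\in T_2$, $(\alpha_3,\beta_3,Q)\in T_3$, where $\alpha,\beta\in\mathbb{F}_p^3$ and $Q\in\mathcal{Q}$. The common neighbourhood of such a triangle is
\begin{equation}\label{EQ:nbhd}
\{(i,j,\alpha+i\beta)\colon(i,j)\in Q\},
\end{equation}
which is the copy of $Q$ in $B_{\alpha,\beta}$.

Now place an arbitrary $\mathcal{Q}$-saturated graph on each block, and let $G$ be the resulting graph. There are $M(\mathcal{Q})^{p^6}$ ways to do this, and they give distinct sets $E(G)\cap P$. Each block induces in $G$ exactly the graph placed on it.

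The $\ell+1$ sets $V_1,\dots,V_q,T_1,T_2,T_3$ are independent in $G$. So a copy of $K_{\ell+1}$ would consist of a triangle in $T$ and a $q$-clique in its common neighbourhood. By~\eqref{EQ:nbhd}, this $q$-clique would be the copy of a member of $\mathcal{Q}$ in some block, which is impossible. Thus $G$ is $K_{\ell+1}$-free.

Let $uv\in P\setminus E(G)$, and let $B_{\alpha,\beta}$ be the block containing $uv$. For some $Q\in\mathcal{Q}$ the copy of $Q$ in this block is a clique of $G+uv$. Together with the triangle given by $\alpha$, $\beta$ and $Q$, it forms a copy of $K_{\ell+1}$. Hence $uv$ is saturating, and Observation~\ref{OBS:extend} completes the proof.
\end{proof}

It remains to find $\mathcal{Q}$ for which $M(\mathcal{Q})$ is large.

\begin{lemma}\label{LEM:random}
Let $q\ge3$ be fixed and put $k=\binom q2$. As $b\to\infty$, there is a set $\mathcal{Q}$ of transversals of $K_q[b]$ with
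\[
\log M(\mathcal{Q})\ge\Bigl(1-\frac{\log(\eu(k+1))}{2k}-o(1)\Bigr)kb^2.
\]
\end{lemma}

\begin{proof}
Let $N=kb^2$ be the number of edges of $K_q[b]$, and let $D=2^{-(k-1)}b^{q-2}$. Call a spanning subgraph $G$ of $K_q[b]$ \emph{typical} if, for every class and every set $S$ of at most $q-1$ vertices outside that class, the number of common neighbours of $S$ in the class differs from $2^{-|S|}b$ by at most $b^{2/3}$. In a uniformly random subgraph each of these $O(b^{q-1})$ conditions fails with probability at most $2\exp(-2b^{1/3})$, by Hoeffding's inequality. Hence for large $b$ there are at least $2^{N-1}$ typical graphs.

Fix a typical graph $G$. All the estimates below are uniform in $G$. The conditions with $|S|=1$ give $|E(G)|=(1/2+o(1))N$. For $uv\in E(K_q[b])$, let $\mathcal{X}(uv)$ be the set of transversals that contain $u$ and $v$ and are cliques of $G+uv$. Choosing their other vertices one class at a time, we obtain
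\[
|\mathcal{X}(uv)|=(1+o(1))\prod_{j=2}^{q-1}2^{-j}b=(1+o(1))D.
\]
Let $\mathcal{X}_0$ be the set of transversals that are cliques of $G$. Then
\[
|\mathcal{X}_0|=\frac1k\sum_{uv\in E(G)}|\mathcal{X}(uv)|=(1+o(1))\frac{ND}{2k}.
\]

Form $\mathcal{Q}$ by including each transversal independently with probability $\theta=\ln(k+1)/D$. Note that $\theta=o(1)$, since $q\ge3$. The graph $G$ is $\mathcal{Q}$-saturated exactly when $\mathcal{Q}$ avoids $\mathcal{X}_0$ and meets $\mathcal{X}(uv)$ for every $uv\in E(K_q[b])\setminus E(G)$. These families are pairwise disjoint, because a member of such an $\mathcal{X}(uv)$ has $uv$ as its only non-edge. Therefore
\begin{align*}
\Pr[G\text{ is $\mathcal{Q}$-saturated}]
&=(1-\theta)^{|\mathcal{X}_0|}\prod_{uv\in E(K_q[b])\setminus E(G)}\Bigl(1-(1-\theta)^{|\mathcal{X}(uv)|}\Bigr)\\
&=(k+1)^{-N/(2k)}\Bigl(\frac k{k+1}\Bigr)^{N/2}2^{o(N)}\\
&\ge\bigl(\eu(k+1)\bigr)^{-N/(2k)}2^{-o(N)},
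\end{align*}
where we used $(1+1/k)^k\le\eu$. Summing over the typical graphs gives
\[
\mathbb{E}\,M(\mathcal{Q})\ge2^{N-o(N)}\bigl(\eu(k+1)\bigr)^{-N/(2k)},
\]
and some $\mathcal{Q}$ attains at least this value.
\end{proof}

We can now prove the lower bound in Theorem~\ref{THM:main}(b). It is negative for $\ell\le4$, so assume that $\ell\ge5$. Put $q=\ell-2$ and $k=\binom q2$. Given $\varepsilon>0$, use Lemma~\ref{LEM:random} to fix $b$ and $\mathcal{Q}$ with
\[
\log M(\mathcal{Q})\ge\Bigl(1-\frac{\log(\eu(k+1))}{2k}-\varepsilon\Bigr)kb^2.
\]
For large $n$, let $p$ be the largest prime with $qbp^3+(|\mathcal{Q}|+2)p^2\le n$. The ratio of consecutive primes tends to $1$, so $qbp^3=(1-o(1))n$. It follows that
\[
kb^2p^6=\Bigl(1-\frac1q+o(1)\Bigr)\binom n2.
\]
We apply Lemma~\ref{LEM:transfer} and let $\varepsilon\to0$. Since $(1-1/q)/(2k)=1/q^2$, this gives
\[
\liminf_{n\to\infty}\frac{\log M(n,\ell)}{\binom n2}\ge1-\frac1q-\frac{\log(\eu(k+1))}{q^2}>1-\frac1\ell-\frac{2\log\ell+3}{(\ell-2)^2}.
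\]
The last step uses $1/q-1/\ell<2/q^2$ and $\eu(k+1)\le\eu q^2/2<2\ell^2$.

\subsection{Tightness up to a logarithmic factor}

Here we prove the upper bound in Theorem~\ref{THM:main}(b). As in~\cite{BP}, we count the saturated graphs inside each container separately. Let $\varepsilon>0$, and let $C$ be one of the graphs given by Theorem~\ref{THM:containers}. Consider the $\binom{\ell+1}2$-graph with vertex set $E(C)$ whose edges are the edge sets of the copies of $K_{\ell+1}$ in $C$. If $G\subseteq C$ is $K_{\ell+1}$-saturated, then $E(G)$ is a maximal independent set of this hypergraph. By Lemma~\ref{LEM:FGLS},
\[
M(n,\ell)\le2^{\varepsilon n^2}\Bigl(2-\frac2{\ell(\ell+1)}\Bigr)^{(1-1/\ell+\varepsilon)\binom n2}.
\]
Letting $\varepsilon\to0$ and using $\log(1-x)\le-x\log\eu$, we obtain
\begin{align}
\limsup_{n\to\infty}\frac{\log M(n,\ell)}{\binom n2}
&\le\Bigl(1-\frac1\ell\Bigr)\log\Bigl(2-\frac2{\ell(\ell+1)}\Bigr)\label{EQ:upper}\\
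&\le1-\frac1\ell-\frac{\ell-1}{\ell+1}\cdot\frac{\log\eu}{\ell^2}.\notag
\end{align}
For $\ell\ge3$ this is strictly less than $1-1/\ell-1/(2\ell^2)$. The proof of Theorem~\ref{THM:main} is complete.

\section{Maximal independent sets in hypergraphs}\label{SEC:4}

The upper bound in Theorem~\ref{THM:mis} is Lemma~\ref{LEM:FGLS}, so we only need a construction. In a disjoint union of complete $k$-graphs, a maximal independent set has a prescribed size in every component. This costs a factor of order $\sqrt k$ for each component. We prescribe only the total size. To show that a vertex cannot be added to a set $A$, we exhibit a few elements of $A$ which guarantee that $A$ is already large elsewhere.

\subsection{Small witnesses for large sets}

The next lemma provides these elements. It adapts the technique of estimating the size of a set from its least random label, for which see Cohen~\cite{Cohen}. Labelling subsets in place of points is in the spirit of Talagrand's random monotone functions~\cite{Talagrand}.

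\begin{lemma}\label{LEM:witness}
Let $U$ be a set of size $m\ge3$ and let $1\le s\le m$. There is a random family $\mathcal{R}$ of subsets of $U$ with the following properties.
\begin{itemize}
\item[(a)] Every $A\subseteq U$ belongs to $\mathcal{R}$ with probability at least $s/(4m)$.
\item[(b)] Every $A\in\mathcal{R}$ has a subset $S$ with $|S|\le s$ such that all $A'\in\mathcal{R}$ containing $S$ satisfy $|A'|\ge|A|$.
\end{itemize}
\end{lemma}

\begin{proof}
Put all sets of size less than $s$ into $\mathcal{R}$. For these sets (a) is clear, and (b) holds with $S=A$.

Give the $s$-subsets of $U$ independent exponential labels with mean $1$. For a set $A$ of size $w\ge s$, let $\tau(A)$ be the least label of an $s$-subset of $A$. Put $A$ into $\mathcal{R}$ if
\[
\binom{w+1}s^{-1}<\tau(A)\le\binom ws^{-1}.
\]
The variable $\tau(A)$ is exponential with rate $\binom ws$, and $\binom ws/\binom{w+1}s=1-s/(w+1)$. Hence
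\[
\Pr[A\in\mathcal{R}]=\eu^{-1}\bigl(\eu^{s/(w+1)}-1\bigr)\ge\frac s{\eu(m+1)}\ge\frac s{4m},
\]
which is (a).

For (b), let $S$ be an $s$-subset of $A$ with label $\tau(A)$. If $A'\in\mathcal{R}$ contains $S$, then $|A'|\ge s$ and
\[
\binom{|A'|+1}s^{-1}<\tau(A')\le\tau(A)\le\binom{|A|}s^{-1}.
\]
Thus $|A'|+1>|A|$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:mis}}

The lower bound is trivial for $k\le54$, so let $k\ge55$. Let $h=2^d$ be the largest power of $2$ with $3h\le k$. Then $h\ge16$ and $k<6h$. Put $N=h^2$. For $0\le j\le d$, split $[N]$ into $h/2^j$ consecutive intervals of length $2^jh$, which we call the intervals of \emph{level} $j$.

For every interval $U$ of level $j<d$, apply Lemma~\ref{LEM:witness} with $s=h/2^j$ to obtain a random family $\mathcal{R}_U$. We do this independently for different intervals. Define
\[
\mathcal{A}=\Bigl\{A\in\binom{[N]}{N/2}\colon A\cap U\in\mathcal{R}_U\text{ for every interval $U$ of level less than $d$}\Bigr\}.
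\]

\begin{claim}\label{CLAIM:size}
For some outcome we have $|\mathcal{A}|\ge2^{N-9h}$.
\end{claim}

\begin{proof}
A fixed set of size $N/2$ satisfies the condition for a given interval of level $j$ with probability at least $4^{-(j+1)}$. Since $\sum_{j\ge0}(j+1)2^{-j}=4$, it belongs to $\mathcal{A}$ with probability at least
\[
\prod_{j=0}^{d-1}4^{-(j+1)h/2^j}\ge2^{-8h}.
\]
Moreover, $\binom N{N/2}\ge2^N/N\ge2^{N-h}$. Hence $\mathbb{E}|\mathcal{A}|\ge2^{N-9h}$.
\end{proof}

Fix such an outcome. Let $\mathcal{H}$ be the $k$-graph on $[N]$ whose edges are the $k$-sets contained in no member of $\mathcal{A}$.

\begin{claim}\label{CLAIM:maximal}
Every $A\in\mathcal{A}$ is a maximal independent set of $\mathcal{H}$.
\end{claim}

\begin{proof}
The set $A$ is independent by the definition of $\mathcal{H}$. Let $v\in[N]\setminus A$, and for $0\le j\le d$ let $W_j$ be the interval of level $j$ containing $v$. For $j<d$ the set $U_j=W_{j+1}\setminus W_j$ is also an interval of level $j$, and
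\begin{equation}\label{EQ:partition}
[N]=W_0\cup U_0\cup\dots\cup U_{d-1}
\end{equation}
is a partition. Let $S_j$ be the subset of $A\cap U_j$ given by Lemma~\ref{LEM:witness}(b), and put
\[
S=(A\cap W_0)\cup S_0\cup\dots\cup S_{d-1}.
\]
Then $|S|\le h-1+\sum_{j<d}h/2^j\le3h-1\le k-1$.

Suppose that some $A'\in\mathcal{A}$ contains $S\cup\{v\}$. Then $|A'\cap W_0|>|A\cap W_0|$. By the choice of $S_j$ we also have $|A'\cap U_j|\ge|A\cap U_j|$ for every $j<d$. Summing over~\eqref{EQ:partition} gives $|A'|>|A|$, which is impossible since both sets have size $N/2$.

So no member of $\mathcal{A}$ contains $S\cup\{v\}$. Since $|A|=h^2/2\ge8h>k$, we can extend $S\cup\{v\}$ to a $k$-subset of $A\cup\{v\}$. This subset is an edge of $\mathcal{H}$, so $A\cup\{v\}$ is not independent.
\end{proof}

Take $\lfloor n/N\rfloor$ vertex-disjoint copies of $\mathcal{H}$ and add isolated vertices to reach $n$ vertices. The number of maximal independent sets is multiplicative over disjoint unions, so Claims~\ref{CLAIM:size} and~\ref{CLAIM:maximal} yield
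\[
\log\mis(n,k)\ge\Bigl(1-\frac9h\Bigr)(n-N).
\]
As $9/h<54/k$, the right-hand side is at least $(1-54/k)n$ for large $n$. This proves Theorem~\ref{THM:mis}.

\section{Concluding Remarks}

Theorem~\ref{THM:main} also determines $\log M(n,\ell)$ asymptotically when $\ell$ grows with $n$.

\begin{corollary}
If $\ell=\ell(n)\to\infty$ and $\ell=o(n)$, then $M(n,\ell)=2^{(1-o(1))\binom n2}$.
\end{corollary}

\begin{proof}
The upper bound is trivial. For the lower bound, fix $\ell_0\ge3$ and let $n$ be large. The join of a $K_{\ell_0+1}$-saturated graph with $K_{\ell-\ell_0}$ is $K_{\ell+1}$-saturated, so $M(n,\ell)\ge M(n-\ell+\ell_0,\ell_0)$. Now apply Theorem~\ref{THM:main}(b) and let $\ell_0\to\infty$.
\end{proof}

The logarithm in Theorem~\ref{THM:main}(b) comes from Lemma~\ref{LEM:random}. There each missing pair completes about $\ln k$ forbidden cliques on average, although one would be enough. The construction of Section~\ref{SEC:4} has no such loss, but its edges do not have the shape of cliques, so Lemma~\ref{LEM:transfer} does not apply to it. Theorem~\ref{THM:mis} also shows that the gap cannot be closed by improving Lemma~\ref{LEM:FGLS} for general hypergraphs.

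\begin{problem}
Determine the order of magnitude, as $\ell\to\infty$, of
\[
1-\frac1\ell-\limsup_{n\to\infty}\frac{\log M(n,\ell)}{\binom n2}.
\]
\end{problem}

We have not optimized the constant in Theorem~\ref{THM:main}(a). For $K_4$-saturated graphs, that bound and~\eqref{EQ:upper} place $\log M(n,3)/t(n,3)$ between $0.518$ and $0.875$ for large $n$.

\begin{problem}
Does $\log M(n,3)/t(n,3)$ converge as $n\to\infty$, and if so, what is its limit?
\end{problem}

\end{document}
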